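# A short proof of the dichotomy for contracting H-free graphs to paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kern and Paulusma determined, for every graph $H$, the complexity of deciding whether an $H$-free graph can be contracted to a given path. We give a short, self-contained proof of their theorem. One algorithm, consisting of two tests, handles all the polynomial cases. All the hard cases come from one graph.

## 1. Introduction

Graphs are finite and simple. We write $P_k$ for the path on $k$ vertices and $+$ for disjoint union. A graph is *$H$-free* if it has no induced subgraph isomorphic to $H$. The problem **Longest Path Contractibility** asks, given a connected graph $G$ and a positive integer $k$, whether edge contractions can turn $G$ into $P_k$.

**Theorem (Kern and Paulusma [5]).** *If $H$ is an induced subgraph of $P_2+P_4$, $P_1+P_2+P_3$, $P_1+P_5$, or $sP_1+P_4$ for some $s\ge 0$, then Longest Path Contractibility is solvable in polynomial time on $H$-free graphs. For every other $H$ it is NP-complete on $H$-free graphs.*

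### Previous work

Brouwer and Veldman [1] proved NP-completeness for $k=4$. Van 't Hof, Paulusma and Woeginger [3] showed that the problem is polynomial on $P_5$-free graphs and NP-complete on $P_6$-free graphs. Fiala, Kamiński and Paulusma [2] proved NP-completeness on line graphs for $k=7$.

The only proof of the full theorem that I know is that of [5]. It treats the four polynomial cases separately, and three of them one value of $k$ at a time. Its main difficulty is the case $H=P_2+P_4$, $k=4$. In the arXiv version this case takes nineteen claims and eight stages of branching, with $O(n^{30})$ branches for each choice of end vertices. The case $H=P_1+P_2+P_3$, $k=4$ needs a second reduction to matching.

### What is new

The contribution is a simpler proof. It rests on three points.

1. We use minimal connecting sets in place of minimum dominating sets. Every vertex of such a set is a cut vertex, and the structure we need follows in a few lines (Lemma 3).
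2. Suppose the vertices still to be placed form an independent set. Then a single guessed edge turns connectivity into the requirement of meeting a family of disjoint sets (Lemma 6).
3. For $k=4$, independence on just one side of a solution suffices to reach that situation. We guess a maximal independent set and give everything outside it to the other side (Lemma 7).

Points 2 and 3 replace the eight branching stages and the separate algorithm for $P_1+P_2+P_3$. They produce $O(n^8)$ matching instances for each choice of end vertices.

Several ideas are retained from [5]: searching for connecting sets of bounded size, peeling off one layer at a time, an exchange argument when both sides contain an edge, private neighbours, and finishing with a matching. Lemma 1 is from [3], and Lemma 2 is a known observation, also used in [5]. Minimal connecting sets are studied in [7], and our argument for $sP_1+P_4$ is close to one in [4]. The hardness results are due to [1, 2, 3, 5], and we give short proofs of them.

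We use only two results without proof: bipartite matching is solvable in polynomial time, and Hypergraph 2-Colourability is NP-complete [6].

## 2. Layerings and connectors

A vertex set is *connected* if it is nonempty and induces a connected graph. We write $N(S)$ for the set of vertices with a neighbour in $S$, and $N[v]=N(v)\cup\{v\}$. A set $S$ *dominates* the vertices of $S\cup N(S)$. Two sets are *anticomplete* if they are disjoint and no edge joins them. One graph *contains* another if it has it as an induced subgraph. A *linear forest* is a disjoint union of paths. The number of vertices of the graph under discussion is $n$.

A *$k$-layering* of a connected graph $G$ is a partition $(W_1,\dots,W_k)$ of $V(G)$ into connected sets such that every edge lies within a layer or joins consecutive layers. As $G$ is connected, any two consecutive layers are joined by an edge. So $G$ contracts to $P_k$ if and only if it has a $k$-layering.

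**Lemma 1.** *If $k\ge3$ and $G$ has a $k$-layering, then it has one with $|W_1|=|W_k|=1$.*

*Proof.* Choose $u\in W_1$ farthest from $W_2$. A shortest path from any other vertex of $W_1$ to $W_2$ avoids $u$, so we may move $W_1\setminus\{u\}$ into $W_2$. Do the same at the other end. ∎

**Lemma 2.** *If $H$ is a linear forest, then contracting an edge preserves $H$-freeness.*

*Proof.* Suppose that contracting $xy$ to a vertex $z$ creates an induced copy of $H$. The copy uses $z$. If $x$ or $y$ is adjacent to all neighbours of $z$ in the copy, it can replace $z$. Otherwise $z$ has two neighbours in the copy, one adjacent only to $x$ and the other only to $y$. Replacing $z$ by $x,y$ then gives $H$ with one path lengthened. In both cases the original graph contains $H$. ∎

For a nonempty set $Z\subseteq V(G)$, a *$Z$-connector* is a set $X\subseteq V(G)\setminus Z$ such that $Z\cup X$ is connected. Contracting each component of $G[Z]$ to a vertex makes $Z$ independent and does not change the connectors.

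**Lemma 3.** *Let $Z$ be independent, let $X$ be an inclusion-minimal $Z$-connector, and let $F=G[Z\cup X]$.*

*(a) Every connected subset of $V(F)$ that dominates $Z$ includes $X$.*

*(b) Any two vertices of $X$ lie on an induced path of $F$ with both ends in $Z$.*

*(c) Suppose $X$ is independent and $F$ is $P_7$-free. Then any two vertices of $X$ have a common neighbour in $Z$. Moreover, every $x\in X$ has a private neighbour, that is, a vertex of $Z$ whose only neighbour in $X$ is $x$.*

*Proof.* (a) If $C$ is such a set, then $C\setminus Z$ is a connector and a subset of $X$.

(b) By minimality, $F-x$ is disconnected for every $x\in X$. If an induced path $P$ ends at $x\in X$, we can therefore extend it by a neighbour of $x$ in a component of $F-x$ that misses $P$. The longer path is again induced. Start with a shortest path between the two given vertices and extend it until both ends lie in $Z$.

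(c) The path in (b) alternates between $Z$ and $X$ and has fewer than seven vertices. So it has five, and its middle vertex is a common neighbour. Consequently, for each $x\in X$, the set $X\setminus\{x\}$ lies within one component of $F-x$. Any other component is a single vertex of $Z$, which is a private neighbour of $x$. ∎

## 3. The algorithm

It suffices to treat the case where $H$ equals one of the graphs listed in the theorem. Call $P_2+P_4$ and $P_1+P_2+P_3$ *exceptional*. Put $c=4+s(2s+3)$ if $H=sP_1+P_4$, and $c=4$ otherwise.

For $k\le2$ the answer is yes exactly when $n\ge k$. For $k\ge 2|V(H)|$ the answer is no by Lemma 2, since $P_k$ contains $H$. By Lemma 1, it remains to solve the following problem in polynomial time for each fixed $k\ge3$.

> Given a connected $H$-free graph $G$ and vertices $u,v$, is there a $k$-layering with $W_1=\{u\}$ and $W_k=\{v\}$?

Call such a layering a *solution*. We may assume that $u$ and $v$ are at distance at least $k-1$, since otherwise there is none. We use induction on $k$. For $k=3$, a solution exists exactly when $G-\{u,v\}$ is connected. Let $k\ge4$, and put
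$$A=N(u),\qquad B=N(v),\qquad T=V(G)\setminus(N[u]\cup N[v]).$$
Every solution has $A\subseteq W_2\subseteq A\cup T$ and $B\subseteq W_{k-1}\subseteq B\cup T$. So contracting edges inside $A$ or inside $B$ does not change the answer. By Lemma 2, **we may assume that $A$ and $B$ are independent.**

We record two facts.

**(F1)** *If $k=4$, any two disjoint connectors $X,Y\subseteq T$ of $A$ and $B$, respectively, extend to a solution.* Indeed, each component of $G[T\setminus(X\cup Y)]$ has a neighbour in $A\cup X$ or in $B\cup Y$, and we add it to that set.

**(F2)** *If $H$ is exceptional, then $G-N[u]$ and $G-N[v]$ are $(P_2+P_4)$-free, and hence $P_7$-free.* For $H=P_1+P_2+P_3$ they are even $(P_2+P_3)$-free.

### 3.1 Two kinds of solution suffice

Call a solution

- *light* if $W_2$ includes an $A$-connector, or $W_{k-1}$ includes a $B$-connector, of size at most $c$;
- *flat* if $k=4$ and at least one of $W_2\cap T$ and $W_3\cap T$ is independent.

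**Lemma 4.** *If there is a solution, then either there is a light solution, or $H$ is exceptional and there is a flat solution.*

*Proof.* Take a solution, a minimal $A$-connector $X\subseteq W_2$, and $F=G[A\cup X]$. We may assume $|X|\ge2$ and $|B|\ge2$, since otherwise the solution is light.

**Case 1: $H=sP_1+P_4$.** By Lemma 3(b), $F$ has an induced four-vertex path $P$. As $A$ is independent, $P$ dominates all but at most $s$ vertices of $A$. Join each of these to $P$ by a shortest path in $F$. Each such path has at most $2s+3$ vertices, since $P_{2s+4}$ contains $H$. Lemma 3(a) now gives $|X|\le c$.

**Case 2: $H=P_1+P_5$, or $H$ is exceptional and $k\ge5$.** The set $W_1\cup W_2$ is anticomplete to $v$. If $k\ge5$, it is also anticomplete to an induced path $bvb'$ with $b,b'\in B$. Since $P_3+P_5$ contains both exceptional graphs, $G[W_1\cup W_2]$ is $P_5$-free in either situation.

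By Lemma 3(b), $F$ therefore has an induced path $axya'$ with $x,y\in X$ and $a,a'\in A$. If some $a''\in A$ were adjacent to neither $x$ nor $y$, then $a''uaxy$ would be an induced $P_5$. So $\{x,y\}$ is an $A$-connector and the solution is light.

**Case 3: $H$ is exceptional and $k=4$.** Suppose the solution is not flat. Then there are edges $xy$ in $W_2\cap T$ and $x'y'$ in $W_3\cap T$. If $\{x',y'\}$ dominates $A$ and $\{x,y\}$ dominates $B$, these two sets are disjoint connectors, and (F1) gives a light solution. So by symmetry we may assume that some $b\in B$ is adjacent to neither $x$ nor $y$.

Let $A'=A\setminus N(\{x,y\})$. If $A'$ is empty, then $\{x,y\}$ is an $A$-connector and the solution is light. So assume $A'\neq\emptyset$.

*All vertices of $A'$ have the same neighbours in $T$.* Suppose instead that $t\in T$ is adjacent to $a\in A'$ but not to $a'\in A'$. Then $v$, $xy$ and $aua'$ induce $P_1+P_2+P_3$, so $H=P_2+P_4$. Thus no edge is anticomplete to an induced $P_4$. We apply this three times.

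- The vertex $b$ is not adjacent to $a$, since otherwise the induced path $uabv$ is anticomplete to $xy$. Likewise, $b$ is not adjacent to $a'$.
- The induced path $taua'$ is anticomplete to neither $xy$ nor $bv$. Hence $t$ is adjacent to $b$ and to one of $x,y$, say $x$.
- Now the induced path $xtbv$ is anticomplete to $ua'$, a contradiction.

Take a shortest path $p_0p_1\cdots p_d$ in $G[W_2]$ from $A'$ to $\{x,y\}$. Then $d\ge2$. As $A$ is independent, $p_1\in T$, and so $p_1$ dominates $A'$.

The set $\{p_0,\dots,p_{d-2}\}$ is anticomplete to $xy$. Any of its vertices in $A$ is therefore in $A'$, and so equals $p_0$. Hence $up_0\cdots p_{d-2}$ is an induced $P_d$ anticomplete to $xy$, and (F2) gives $d\le3$. Thus $\{p_1,p_2,x,y\}$ is connected and dominates $A$. Its vertices outside $A$ form an $A$-connector, so the solution is light. ∎

We now give one test for each kind of solution. Call a test *sound* if it accepts only when a solution exists.

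### 3.2 Light solutions

**Lemma 5.** *There is a sound polynomial-time test that accepts whenever a light solution exists.*

*Proof.* Try every $A$-connector $S\subseteq T$ with $|S|\le c$. Let $D$ be the vertex set of the component of $G-(N[u]\cup S)$ containing $v$, and let $R=V(G)\setminus(D\cup\{u\})$. Every other component has a neighbour in the connected set $A\cup S$, so $R$ is connected.

Contract $R\cup\{u\}$ to a vertex $r$. The resulting graph is $H$-free by Lemma 2. By induction we can decide whether it has a $(k-1)$-layering with end layers $\{r\}$ and $\{v\}$, and we accept if it does. Replacing $\{r\}$ by the two layers $\{u\},R$ then gives a solution, so the test is sound.

Conversely, suppose a solution has $S\subseteq W_2$. Then $W_3\cup\dots\cup W_k\subseteq D$, so $R\subseteq W_2$. Every vertex of $D\cap W_2$ has a path to $v$ within $D$, and this path enters $W_3$ when it first leaves $W_2$. So $(D\cap W_2)\cup W_3$ is connected, and
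$$\bigl(\{r\},\ (D\cap W_2)\cup W_3,\ W_4,\ \dots,\ W_k\bigr)$$
is a layering of the contracted graph. The test therefore accepts.

Run the same test with $u$ and $v$ interchanged. ∎

### 3.3 Flat solutions

**Lemma 6.** *Let $F$ be a $(P_2+P_4)$-free graph whose vertex set is partitioned into a nonempty set $Z$ and an independent set $I$. In polynomial time one can list at most $n^2$ families, each consisting of pairwise disjoint subsets of $I$, with the following property. A set $X\subseteq I$ includes a $Z$-connector if and only if $X$ meets every member of some listed family.*

*Proof.* By Lemma 2 we may contract the components of $F[Z]$ and assume that $Z$ is independent. If $|Z|=1$, list only the empty family. Otherwise, for each edge $xz$ with $x\in I$ and $z\in Z$, put
$$U=\{t\in I\setminus N(z): N(t)\cap N(x)\ne\emptyset\}$$
and list the family
$$\mathcal F_{xz}=\bigl\{\{x\}\bigr\}\cup\bigl\{N(w)\cap U : w\in Z\setminus N(x)\bigr\},$$
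in which equal sets are counted once.

The members of $\mathcal F_{xz}$ are pairwise disjoint. First, $x\notin U$. Second, suppose that $w,w'\in Z\setminus N(x)$ have a common neighbour $t\in U$, and that $t'\in U$ is adjacent to $w$ but not to $w'$. Then $t'wtw'$ is an induced path anticomplete to $xz$, which is impossible.

If $X$ meets every member of $\mathcal F_{xz}$, then $\{x\}\cup(X\cap U)$ is a connector within $X$. Indeed, each vertex of $X\cap U$ has a neighbour in $N(x)\subseteq Z$, and each vertex of $Z\setminus N(x)$ has a neighbour in $X\cap U$.

Conversely, let $X_0\subseteq X$ be a minimal connector. It is nonempty because $|Z|\ge2$. By Lemma 3(c), we can choose $x\in X_0$ with a private neighbour $z$, and then $X_0\setminus\{x\}\subseteq U$. Every $w\in Z\setminus N(x)$ has a neighbour in $X_0\setminus\{x\}$. So $X_0$ meets every member of $\mathcal F_{xz}$. ∎

**Lemma 7.** *Let $H$ be exceptional and $k=4$. There is a sound polynomial-time test that accepts whenever there is a flat solution that is not light.*

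*Proof.* Try every induced path $ybvb'y'$ with $b,b'\in B$ and $y,y'\in T$. The set
$$I_0=\{y,y'\}\cup\bigl(T\setminus N(\{y,b,b',y'\})\bigr)$$
is independent, since an edge in it would be anticomplete to $ybvb'$, contrary to (F2). Extend $I_0$ greedily to a maximal independent subset $I$ of $T$, and put $Z=A\cup(T\setminus I)$.

*Accept if $I$ includes a $Z$-connector and a $B$-connector that are disjoint.*

To decide this, apply Lemma 6 to $G[Z\cup I]$ and to $G[B\cup I]$, as (F2) permits. For each of the $O(n^4)$ pairs of families $\mathcal F,\mathcal F'$, we ask for two disjoint sets, one meeting all members of $\mathcal F$ and the other all members of $\mathcal F'$. The members of each family are pairwise disjoint. So such sets exist exactly when the members of $\mathcal F$ and $\mathcal F'$ together have distinct representatives, where a set occurring in both families needs two. This is a bipartite matching problem.

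The test is sound. If it finds connectors $X$ and $Y$, then $(T\setminus I)\cup X$ and $Y$ are disjoint connectors of $A$ and $B$, and (F1) applies.

Now take a solution that is not light and has $W_3\cap T$ independent. Let $Y\subseteq W_3\cap T$ be a minimal $B$-connector, so $|Y|\ge2$. By (F2) and Lemma 3(c), we can choose distinct $y,y'\in Y$ with private neighbours $b,b'\in B$. Then $ybvb'y'$ is an induced path, and for this choice $Y\subseteq I_0\subseteq I$.

By maximality of $I$, each vertex of $(W_3\cap T)\setminus I$ has a neighbour in $I$. That neighbour lies in $W_2$, because $W_3\cap T$ is independent. Hence
$$Z\cup(W_2\cap I)=W_2\cup\bigl((W_3\cap T)\setminus I\bigr)$$
is connected. So $W_2\cap I$ is a $Z$-connector disjoint from $Y$, and the test accepts.

Run the same test with $u$ and $v$ interchanged. ∎

The algorithm runs the test of Lemma 5 and, if $H$ is exceptional and $k=4$, also the test of Lemma 7. Both tests are sound, and by Lemma 4 one of them accepts whenever a solution exists. This completes the induction and proves the polynomial part of the theorem.

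## 4. Hardness

The problem is in NP, since a layering is a certificate. We use the following immediate consequence of the definition of a layering.

**(F3)** *Suppose $x,y$ is the only pair of vertices at distance at least $k-1$. Then, up to reversal, every $k$-layering has $W_1=\{x\}$ and $W_k=\{y\}$, and the $i$th vertex of every $k$-vertex path from $x$ to $y$ lies in $W_i$.*

An instance of Hypergraph 2-Colourability consists of nonempty subsets $S_0,\dots,S_m$ of a finite set $Q$. It is *colourable* if $Q$ can be coloured red and blue so that every $S_i$ has elements of both colours. Adding $Q$ to a nonempty list of sets does not change the answer, so we may assume $S_0=Q$ and $m\ge1$.

Let $G$ be the graph of Brouwer and Veldman [1]. It consists of a clique $Q$, independent sets $A=\{a_0,\dots,a_m\}$ and $B=\{b_0,\dots,b_m\}$, and vertices $u,v$. Its remaining edges are

- $ua_i$, $a_ib_j$ and $b_jv$ for all $i,j$;
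- $a_iq$ and $b_iq$ for all $i$ and all $q\in S_i$.

**Lemma 8.** *Every 4-layering of $G$ has end layers $\{u\}$ and $\{v\}$. One exists if and only if the instance is colourable.*

*Proof.* Since $a_0$ and $b_0$ each dominate $Q$, the only pair at distance at least 3 is $u,v$. By (F3), a 4-layering has the form $(\{u\},A\cup X,B\cup Y,\{v\})$ up to reversal, where $X,Y$ partition $Q$. Such a partition gives a layering exactly when the two middle sets are connected. This holds exactly when $X$ and $Y$ both meet every $S_i$. ∎

**Lemma 9.** *The problem is NP-hard on $H$-free graphs if $H$ contains $3P_2$, $2P_1+2P_2$, $2P_3$ or $P_6$.*

*Proof.* By Lemma 8 it suffices to show that $G$ contains none of these graphs.

The vertices not dominated by an edge $a_iq$ lie in the independent set $A\cup\{v\}$. So this edge is in no induced $2P_2$, and the same holds for $b_iq$. Also, every edge of $G-Q$ dominates all but at most one vertex of $G-Q$. As $Q$ is a clique, every induced $2P_2$ therefore has one edge inside $Q$ and the other in $G-Q$.

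An induced $3P_2$ or $2P_1+2P_2$ would thus have an edge inside $Q$ and its other four vertices in $G-Q$. Among those four, an edge would fail to dominate two vertices, which is impossible.

Label an induced $2P_3$ or $P_6$ so that $x_1x_2x_3$ and $x_4x_5x_6$ are paths and the only possible further edge is $x_3x_4$. By symmetry, $x_1x_2$ lies inside $Q$ and $x_5x_6$ in $G-Q$. Since $x_2x_3$ and $x_5x_6$ also induce $2P_2$, we get $x_3\in Q$. Then $x_1x_3$ is an edge, a contradiction. ∎

**Lemma 10.** *The problem is NP-hard on $H$-free graphs if $H$ has a cycle.*

*Proof.* Let $g=|V(H)|$ and $P=ua_0b_0v$. Subdivide every edge of $G$ that is not an edge of $P$ with $g$ new vertices. The resulting graph $G_1$ has diameter at most $\ell=5(g+1)$. Form $G_2$ by attaching a pendant path with $\ell$ new vertices at each of $u$ and $v$. Every cycle of $G_2$ has more than $g$ vertices, so $G_2$ is $H$-free. We show that $G_2$ contracts to $P_{2\ell+4}$ if and only if $G$ has a 4-layering.

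If $G$ has a 4-layering, its end layers are $\{u\}$ and $\{v\}$. Contracting $G_1$ back to $G$, and then contracting the layers, turns $G_2$ into $P_{2\ell+4}$.

Conversely, take a $(2\ell+4)$-layering of $G_2$. The tips of the pendant paths are the only pair at distance at least $2\ell+3$. By (F3), the path joining them through $P$ has one vertex in each layer. Each vertex outside $G_1$ has all its neighbours on this path, so it forms a layer by itself. The other four layers form a layering of $G_1$, and each has a vertex of $P$.

As these layers are connected, every subdivision vertex shares its layer with an end of its original edge. So the ends of each edge of $G$ lie in equal or consecutive layers. A path of $G_1$ between original vertices becomes a path of $G$ when its subdivision vertices are suppressed. Hence the four layers restrict to a 4-layering of $G$. ∎

**Lemma 11.** *The problem is NP-hard on $H$-free graphs if $H$ contains the claw $K_{1,3}$.*

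*Proof.* Obtain $J$ from $G$ as follows. Delete the edges inside $Q$, subdivide each $ua_i$ by a vertex $a_i'$ and each $vb_i$ by a vertex $b_i'$, and add pendant edges $u^*u$ and $vv^*$. The line graph $L(J)$ is claw-free. We show that it has a 7-layering if and only if the instance is colourable. Its layers are sets of edges of $J$. Consider the conditions
$$u^*u\in W_1,\quad ua_i'\in W_2,\quad a_i'a_i\in W_3,\quad a_ib_j\in W_4,\quad b_jb_j'\in W_5,\quad b_j'v\in W_6,\quad vv^*\in W_7 \tag{$*$}$$
for all $i,j$.

Given a colouring, start with $(*)$. Put each edge $a_iq$ with $q$ red in $W_3$, each edge $b_iq$ with $q$ blue in $W_5$, and all remaining edges in $W_4$. The edges at any vertex of $J$ lie within two consecutive layers. The layer $W_3$ is connected because every $a_i$ has a red neighbour and all red vertices are adjacent to $a_0$. The same argument applies to $W_5$. The layer $W_4$ is connected because it includes all edges $a_ib_j$ and each of its edges meets $A\cup B$. The other layers are stars in $J$. So we have a 7-layering.

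Conversely, take a 7-layering. In $J-\{u^*,v^*\}$, the only pair at distance at least 5 is $u,v$. So in $L(J)$, the only pair at distance at least 6 is $u^*u,\,vv^*$. By (F3) we may assume $(*)$.

Since $W_3$ is connected and $m\ge1$, each edge $a_i'a_i$ meets another edge of $W_3$. By $(*)$, this edge is $a_iq$ for some $q\in S_i$. Likewise, some edge $b_iq'$ with $q'\in S_i$ lies in $W_5$. No vertex is incident with edges of both $W_3$ and $W_5$. Colour an element of $Q$ red if it is incident with an edge of $W_3$, and blue otherwise. Then every $S_i$ has both colours. ∎

### Completing the classification

Suppose that none of Lemmas 9–11 applies to $H$. Then $H$ is a linear forest containing none of $3P_2$, $2P_1+2P_2$, $2P_3$ and $P_6$.

If $H$ is $2P_2$-free, it is an induced subgraph of some $sP_1+P_4$. Otherwise $H$ has at most one isolated vertex, and its other components form $P_5$ or $P_2+P_r$ with $2\le r\le5$. Now $P_2+P_5$ contains $3P_2$, and $P_1+P_2+P_4$ contains $2P_1+2P_2$. So $H$ is an induced subgraph of $P_1+P_5$, $P_1+P_2+P_3$ or $P_2+P_4$. Together with Section 3, this proves the theorem. ∎
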